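\documentclass[onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Xt}{\tilde{X}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ex}{\mathrm{e}}
\let\P\relax
\DeclareMathOperator{\P}{P}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Compression-Based Compressed Sensing\\ via a Volume Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A lossy compression code can serve as a compressed sensing decoder: one returns the codeword that best explains the measurements. Rezagah, Jalali, Erkip and Poor bounded the error of this decoder, known as compressible signal pursuit (CSP), for stochastic sources. They deduced that it recovers a stationary ergodic process at every sampling rate above the rate-distortion dimension. The existing proofs combine two Gaussian deviation inequalities and tune their parameters. This paper gives a proof that uses no deviation inequality and has no parameter to tune. The probability that a distant codeword beats a nearby one is at most the fraction of a ball that lies in a certain cone, and one linear map bounds that fraction. The resulting inequality contains the original theorem with its constants. A variant of the same map handles measurement noise.
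\end{abstract}

\section{Introduction}

Consider a decoder that must estimate a vector $x\in\R^n$ from $m<n$ linear measurements $y=Ax+z$, where $A$ is a known matrix and $z$ is noise. This is possible only if $x$ has some structure. In the founding works on compressed sensing \cite{Donoho,CRT}, that structure is sparsity. Jalali and Maleki \cite{JM} proposed to let a lossy compression code describe it instead. Their compressible signal pursuit (CSP) decoder returns the codeword $c$ for which $\|y-Ac\|_2$ is smallest.

Rezagah, Jalali, Erkip and Poor \cite{REJEP} carried this approach from deterministic signals to stochastic sources. Their main theorem \cite[Theorem 1]{REJEP} bounds the error of CSP in terms of the rate $R$, the distortion $D$ and the excess distortion probability $\epsilon$ of the code. It implies almost lossless recovery at all sampling rates above the rate-distortion dimension (RDD) of the source. Later work gave an efficient iterative decoder \cite{Beygi}, identified the RDD with the information dimension rate \cite{GK}, and proved a converse for a class of mixing processes \cite{GS}.

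The proof in \cite{REJEP} uses the concentration of the largest singular value of $A$ to show that a nearby codeword has a small residual. It then uses the lower tail of the $\chi^2$ distribution to show that all distant codewords have large residuals. The simplest earlier argument that we know is that of \cite[Theorem 1]{JM}, which uses the upper $\chi^2$ tail for the first step. Both arguments place a threshold between the two kinds of residuals and need a deviation inequality on each side of it.

In this paper we compare the two residuals with each other. This comparison does not change when $A$ is rescaled, so its probability is a solid angle, which can be bounded by a ratio of volumes. For a Gaussian matrix $A$, this gives in a few lines
\begin{equation}\label{eq:intro}
\P\big(\|Av\|_2\le\|Au\|_2\big)\le\Big(\frac{2\|u\|_2}{\|v\|_2}\Big)^m .
\end{equation}
Summing \eqref{eq:intro} over the codebook proves the main theorem of \cite{REJEP}. The only property of the Gaussian distribution that enters is its rotation invariance.

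The ingredients have precedents. Summing pairwise error probabilities is standard in channel coding, and least squares decoders are analyzed through pairwise comparisons in, e.g., \cite{Wainwright}. For $m=1$, the probability in \eqref{eq:intro} appears in the study of nearest neighbor search \cite{Kleinberg,LiMalik}. For general $m$, it is the probability that $\langle A(v-u),A(v+u)\rangle\le 0$. This is the ``flipping probability'' for which Durrant and Kab\'an \cite{DK,KD} found an exact integral formula, so we do not claim \eqref{eq:intro} as a new fact about Gaussian matrices. Bounding a solid angle by fitting part of a cone inside a ball is a classical way to estimate spherical caps \cite[Lecture 2]{Ball}. Our contribution is the short derivation of \eqref{eq:intro} and of its noisy counterpart, and their use in place of all the concentration estimates in the analysis of CSP. None of the cited results is needed in our proofs.

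Section \ref{sec:csp} states the recovery theorems, without and with noise. Section \ref{sec:lossless} treats almost lossless recovery. The proofs are in Section \ref{sec:proofs}, and Section \ref{sec:conc} concludes. The Appendix explains the role of the independence of the noise.

\subsection{Notation}

Sets are written in calligraphic letters, and $X^n=(X_1,\ldots,X_n)$. From now on, $\|\cdot\|$ is the Euclidean norm, $\vol$ is Lebesgue measure, and $\log$ has base $2$. Throughout, $m\ge1$ and $n\ge2$ are integers, and $A\in\R^{m\times n}$ has independent $\Nc(0,1)$ entries. Results of \cite{JM} and \cite{REJEP} are numbered as in their arXiv versions.

\section{Compressible signal pursuit}\label{sec:csp}

Let $X^n$ be a random vector in $\R^n$, independent of $A$. A code of rate $R$ consists of an encoder $f_n$ that takes at most $2^{nR}$ values and a decoder $g_n$ with values in $\R^n$. Its codebook $\Cc_n$ is the range of $g_n\circ f_n$. The code achieves distortion $D>0$ with excess distortion probability $\epsilon$ if
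\[
\P\big(\|X^n-g_n(f_n(X^n))\|^2>nD\big)\le\epsilon .
\]
Given measurements $Y^m$, CSP outputs
\begin{equation}\label{eq:csp}
\Xt^n\in\argmin_{c\in\Cc_n}\|Y^m-Ac\|,
\end{equation}
with ties broken by any measurable rule.

In the following theorem, \eqref{eq:original} is exactly the conclusion of \cite[Theorem 1]{REJEP}.

\begin{theorem}\label{thm:main}
Let $Y^m=AX^n$, and let CSP use a code of rate $R$ that achieves distortion $D$ with excess distortion probability $\epsilon$. Then, for every $\Delta>0$,
\begin{equation}\label{eq:main}
\P\Big(\frac{1}{\sqrt n}\|X^n-\Xt^n\|\ge\Delta\Big)\le\epsilon+2^{nR}\Big(\frac{2\sqrt D}{\Delta}\Big)^m .
\end{equation}
In particular, suppose that $D<1$, $\alpha>0$, $\eta>1$, and
\begin{equation}\label{eq:param}
\delta=\frac{\eta}{\log\frac1D}+\alpha,\qquad \frac mn=\frac{2\eta R}{\log\frac1D}.
\end{equation}
Then
\begin{equation}\label{eq:original}
\P\Big(\frac{1}{\sqrt n}\|X^n-\Xt^n\|\ge\big(2+\sqrt{n/m}\big)D^{\frac12(1-\frac{1+\delta}{\eta})}\Big)
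\le\epsilon+2^{-\frac12nR\alpha}+\ex^{-\frac m2}.
\end{equation}
\end{theorem}

\begin{proof}
See Section \ref{sec:proof-main}.
\end{proof}

Inequality \eqref{eq:main} says that CSP is unlikely to magnify the error $\sqrt D$ of the code by much more than a factor $2^{1+nR/m}$. The proof gives \eqref{eq:original} with $2$ in place of $2+\sqrt{n/m}$, and with the smaller right-hand side $\epsilon+2^{-nR\delta}$.

\begin{remark}
When the exponent $nR+\frac m2(\tau\log\ex+\log(1-\tau))$ is evaluated in the proof of \cite[Theorem 1]{REJEP}, at $\tau=1-D^{(1+\delta)/\eta}$, the factor $\log\ex$ is omitted. The exponent equals $-nR\alpha+\frac m2(\tau\log\ex-1)$, which can be positive. Theorem \ref{thm:main} shows that the statement is nevertheless correct. The two-tail argument of \cite{JM}, which already avoids the term $\sqrt{n/m}$, can also be tuned to give \eqref{eq:original} when $m<n$.
\end{remark}

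We next allow measurement noise. Inequality \eqref{eq:original-noisy} below is the conclusion of \cite[Theorem 2]{REJEP}.

\begin{theorem}\label{thm:noisy}
Let the code be as in Theorem \ref{thm:main}, and let $Y^m=AX^n+Z^m$, where $\P(\|Z^m\|>\sigma_m\sqrt m)\le\epsilon_m$.
\begin{enumerate}
\item[i)] If $A$ is independent of $(X^n,Z^m)$, then, for every $\Delta>0$,
\begin{equation}\label{eq:noisy}
\P\Big(\frac{1}{\sqrt n}\|X^n-\Xt^n\|\ge\Delta\Big)
\le\epsilon_m+\epsilon+2^{nR}\Big(\frac{2\sqrt D+\sigma_m\sqrt{\ex/n}}{\Delta}\Big)^m .
\end{equation}
In particular, for $D<1$, $\alpha>0$, $\eta>1$, and $\delta$, $m$ as in \eqref{eq:param},
\begin{align}
\P\bigg(\frac{1}{\sqrt n}\|X^n-\Xt^n\|&\ge\big(2+\sqrt{n/m}\big)D^{\frac12(1-\frac{1+\delta}{\eta})}+\frac{2\sigma_m}{\sqrt{D^{(1+\delta)/\eta}\,n}}\bigg)\nonumber\\
&\le\epsilon_m+\epsilon+2^{-\frac12nR\alpha}+\ex^{-\frac m2}.\label{eq:original-noisy}
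\end{align}
\item[ii)] If $Z^m$ depends arbitrarily on $(A,X^n)$, then \eqref{eq:noisy} holds with $2\sigma_m$ in place of $\sigma_m$, and \eqref{eq:original-noisy} holds with $\sqrt{2\ex}\,\sigma_m$ in place of $2\sigma_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section \ref{sec:proof-noisy}.
\end{proof}

The statement in \cite{REJEP} does not say whether the noise may depend on $A$. The two cases have to be separated, since the Appendix shows that \eqref{eq:original-noisy}, with the coefficient $2$, can fail for dependent noise.

\section{Almost lossless recovery}\label{sec:lossless}

For a stationary process $\Xb$, let $R(\Xb,D)$ be the infimum of the rates at which there are codes that achieve distortion $D$ with excess distortion probability tending to zero as $n\to\infty$. This is the operational rate-distortion function of \cite[Remark 1]{REJEP}. That paper restricts attention to ergodic sources, for which it agrees with the expected-distortion version.

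\begin{definition}[Rate-distortion dimension \cite{KawabataDembo,REJEP}]
The upper RDD of $\Xb$ is
\[
\overline{\dim}_R(\Xb)=\limsup_{D\to0}\frac{2R(\Xb,D)}{\log\frac1D}.
\]
\end{definition}

Taking $D$ small in \eqref{eq:main} gives \cite[Corollary 2]{REJEP}.

\begin{corollary}\label{cor:rdd}
Let $Y^m=AX^n$, where $m=m_n$ satisfies $\liminf_{n\to\infty}m_n/n>\overline{\dim}_R(\Xb)$. For every $\Delta>0$, there is a sequence of codes for which the output of CSP satisfies
\[
\lim_{n\to\infty}\P\Big(\frac{1}{\sqrt n}\|X^n-\Xt^n\|\ge\Delta\Big)=0 .
\]
\end{corollary}

\begin{proof}
See Section \ref{sec:proof-cor}.
\end{proof}

\begin{remark}
A separate result, \cite[Theorem 4]{REJEP}, equates the RDD with an information dimension of the process. The recovery theorems do not use it, and we do not treat it here. As stated in the arXiv version it needs a further hypothesis: Geiger and Koch \cite{GK} showed that the two quantities differ for band-limited Gaussian processes.
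\end{remark}

\section{Proofs}\label{sec:proofs}

The proof of Theorem \ref{thm:main} consists of the following lemma and a union bound.

\begin{lemma}[Volume comparison]\label{lem:volume}
Let $r>0$, and let $u,v\in\R^n$ satisfy $v\ne0$ and $\|u\|\le r\|v\|$. Then
\[
\P\big(\|Av\|\le\|Au\|\big)\le(2r)^m .
\]
\end{lemma}

\begin{proof}
Choose orthonormal vectors $q_1=v/\|v\|$ and $q_2$ whose span contains $u$. Then $W=(G,H)=(Aq_1,Aq_2)$ is a standard Gaussian vector in $\R^m\times\R^m$. Writing $u=aq_1+bq_2$ and using the Cauchy--Schwarz inequality, we have
\begin{equation}\label{eq:plane}
Av=\|v\|G,\qquad \|Au\|\le|a|\|G\|+|b|\|H\|\le\|u\|\|W\| .
\end{equation}
Hence $\|Av\|\le\|Au\|$ implies that $W$ lies in the cone
\[
\Kc=\{(g,h):\ \|g\|\le r\|(g,h)\|\}.
\]
Let $\Bc$ be the unit ball of $\R^{2m}$. The direction of $W$ is uniformly distributed, so
\[
\P(W\in\Kc)=\frac{\vol(\Kc\cap\Bc)}{\vol(\Bc)} .
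\]
On $\Kc\cap\Bc$ we have $\|g/r\|\le1$ and $\|h\|\le1$. Therefore the linear map
\[
(g,h)\mapsto\frac{1}{\sqrt2}\Big(\frac gr,\;h\Big)
\]
sends $\Kc\cap\Bc$ into $\Bc$. Its determinant is $(2r)^{-m}$, so $\vol(\Kc\cap\Bc)\le(2r)^m\vol(\Bc)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof-main}

Condition on $X^n=x$, which leaves the law of $A$ unchanged, and let $\hat x=g_n(f_n(x))$. Outside a set of $x$ of probability at most $\epsilon$, we have $\|x-\hat x\|\le\sqrt{nD}$. Fix such an $x$, and a codeword $c$ with $\|x-c\|\ge\sqrt n\,\Delta$. By \eqref{eq:csp}, CSP can output $c$ only if
\[
\|A(x-c)\|\le\|A(x-\hat x)\| .
\]
By Lemma \ref{lem:volume}, this has probability at most $(2\sqrt D/\Delta)^m$. There are at most $2^{nR}$ such codewords, which proves \eqref{eq:main}.

Under \eqref{eq:param} we have $D^{m/(2\eta)}=2^{-nR}$. So, for every $\Delta\ge2D^{\frac12(1-\frac{1+\delta}{\eta})}$, the last term of \eqref{eq:main} is at most
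\begin{equation}\label{eq:subst}
2^{nR}D^{\frac{m(1+\delta)}{2\eta}}=2^{-nR\delta}.
\end{equation}
Since $\delta>\alpha$, this proves \eqref{eq:original}. \qed

\subsection{Proof of Theorem \ref{thm:noisy}}\label{sec:proof-noisy}

With noise, the comparison of residuals is no longer scale invariant. We use a similar map, and compare Gaussian densities instead of volumes.

\begin{lemma}\label{lem:shift}
Let $u,v,r$ be as in Lemma \ref{lem:volume}, and fix $z\in\R^m$ and $s\ge0$. Then
\[
\P\big(\|Av+z\|\le\|Au\|+s\sqrt m\,\|v\|\big)\le(2r+\sqrt{\ex}\,s)^m .
\]
\end{lemma}

\begin{proof}
Let $z'=z/\|v\|$ and $t=2r+s$. By \eqref{eq:plane}, the event implies that $W$ lies in
\[
\Sc=\{w=(g,h):\ \|g+z'\|\le r\|w\|+s\sqrt m\}.
\]
On $\Sc$, the Cauchy--Schwarz inequality gives $\|g+z'\|^2\le(r+s)(r\|w\|^2+sm)$. The affine map
\[
T(g,h)=\frac1{\sqrt t}\Big(\frac{g+z'}{\sqrt{r+s}},\;\sqrt{r+s}\,h\Big)
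\]
has Jacobian $t^{-m}$, and for $w\in\Sc$,
\[
\|Tw\|^2\le\frac{r\|w\|^2+sm+(r+s)\|w\|^2}{t}=\|w\|^2+\frac{sm}{t}.
\]
If $\phi$ denotes the standard Gaussian density on $\R^{2m}$, it follows that
\[
\P(W\in\Sc)=\int_{\Sc}\phi(w)\,dw\le\ex^{\frac{sm}{2t}}\int_{\R^{2m}}\phi(Tw)\,dw=\big(t\,\ex^{\frac{s}{2t}}\big)^m .
\]
Since $0\le s/t\le1$, convexity of the exponential gives $t\,\ex^{s/(2t)}\le(t-s)+\sqrt{\ex}\,s=2r+\sqrt{\ex}\,s$.
\end{proof}

Take $x$, $\hat x$ and $c$ as in Section \ref{sec:proof-main}, and set $u=x-\hat x$, $v=x-c$ and $r=\sqrt D/\Delta$. CSP can output $c$ only if
\begin{equation}\label{eq:beat}
\|Av+Z^m\|\le\|Au+Z^m\| .
\end{equation}
We discard the event $\|Z^m\|>\sigma_m\sqrt m$, at a cost of $\epsilon_m$.

In case i), we may also condition on $Z^m=z$. Then \eqref{eq:beat} implies $\|Av+z\|\le\|Au\|+\sigma_m\sqrt m$. Apply Lemma \ref{lem:shift} with $s=\sigma_m/(\sqrt n\,\Delta)$ and sum over $c$ to obtain \eqref{eq:noisy}.

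In case ii), we condition on $X^n$ only. Now \eqref{eq:beat} implies $\|Av\|\le\|Au\|+2\sigma_m\sqrt m$, an event that does not involve the noise. Apply Lemma \ref{lem:shift} with $z=0$ and $s=2\sigma_m/(\sqrt n\,\Delta)$, and sum over $c$.

Finally, assume \eqref{eq:param} and let $\theta=D^{(1+\delta)/\eta}$. At the stated thresholds $\Delta$, the fraction raised to the power $m$ in \eqref{eq:noisy} is at most $\sqrt\theta$ in case i), because $\sqrt{\ex}<2$, and at most $\sqrt{2\theta}$ in case ii). By \eqref{eq:subst}, the last term of \eqref{eq:noisy} is in both cases at most $2^{m/2-nR\delta}=2^{-nR\alpha}$. \qed

\subsection{Proof of Corollary \ref{cor:rdd}}\label{sec:proof-cor}

Choose $\kappa$ with $\overline{\dim}_R(\Xb)<\kappa<\liminf_n m_n/n$. As $D\to0$, we have $\log\frac{\Delta}{2\sqrt D}\sim\frac12\log\frac1D$. We can therefore fix $D<\Delta^2/4$ so small that
\[
R\triangleq R(\Xb,D)+1<\kappa\log\frac{\Delta}{2\sqrt D}.
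\]
Take codes of rate $R$ that achieve distortion $D$ with excess distortion probability tending to zero. For large $n$ we have $m_n\ge\kappa n$, so the last term of \eqref{eq:main} is at most
\[
2^{-n\left(\kappa\log\frac{\Delta}{2\sqrt D}-R\right)},
\]
which also tends to zero. \qed

\section{Conclusions}\label{sec:conc}

We have derived the recovery theorem of \cite{REJEP} from one comparison of volumes and one union bound. Recovery above the RDD follows by substitution, and robustness to noise follows from an affine version of the comparison. The argument relies on rotation invariance. For other matrices, such as those with independent random signs, it does not replace the deviation inequalities.

\appendices
\section{Noise that depends on the measurement matrix}

We show that \eqref{eq:original-noisy} can fail if $Z^m$ depends on $A$. This example is not used in the proofs above.

Take $D=2^{-16}$, $\eta=2$, $\alpha=1/100$, $n=2^{4m}-1$ and $R=4m/n$. Then \eqref{eq:param} holds with $\delta=0.135$, and
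\[
\theta\triangleq D^{(1+\delta)/\eta}=2^{-9.08}>\lambda\triangleq\frac1{600}.
\]
Let $X^n=0$. For $\sigma_m>0$, put $L=2\sigma_m/\sqrt\lambda$, and use nearest neighbor encoding with the codebook $\{0,Le_1,\ldots,Le_n\}$, where $e_1,\ldots,e_n$ is the standard basis. This code has rate $R$, and $\epsilon=0$. Let $a$ be the shortest column of $A$, and set
\[
Z^m=\sigma_m\sqrt m\,\frac{a}{\|a\|}.
\]
Since $\|Z^m\|=\sigma_m\sqrt m$, we may take $\epsilon_m=1/m$. The right-hand side of \eqref{eq:original-noisy} then tends to zero as $m\to\infty$.

If $\|a\|<\sqrt{\lambda m}$, then $L\|a\|<2\|Z^m\|$, so $\|Z^m-La\|<\|Z^m\|$. As $Y^m=Z^m$, CSP then outputs a nonzero codeword, and its normalized error is $2\sigma_m/\sqrt{\lambda n}$. Because $\lambda<\theta$, this exceeds the threshold in \eqref{eq:original-noisy} once $\sigma_m$ is chosen large enough.

Let $p$ be the probability that a given column is shorter than $\sqrt{\lambda m}$. Bounding the Gaussian density from below on the ball of that radius, and using Stirling's formula, we get
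\[
p\ge\frac{\ex^{-\lambda m/2}(\lambda m/2)^{m/2}}{\Gamma(m/2+1)}\sim\frac{(\lambda\ex^{1-\lambda})^{m/2}}{\sqrt{\pi m}} .
\]
Since $n=256^{m/2}-1$ and $256\lambda\ex^{1-\lambda}>1.15$, we have $np\to\infty$. The columns are independent, so the left-hand side of \eqref{eq:original-noisy} is at least $1-(1-p)^n$, which tends to one.

\end{document}
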